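\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\const}{\mathrm{const}}

\title{On the characterisation of confocal quadrics by asymptotic lines and octahedral webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akopyan, Bobenko, Schief and Techter have shown that confocal quadrics are simultaneously isothermal-conjugate and that their asymptotic and characteristic lines generate an octahedral web. The converse problems are solved here, under a much weaker hypothesis. A single family of non-developable surfaces whose orthogonal trajectories preserve the (real or imaginary) asymptotic lines is shown to consist, locally on a dense open set, of confocal quadrics, of coaxial surfaces of revolution or of surfaces of constant curvature. It follows that exactly three kinds of non-degenerate triply orthogonal systems carry the octahedral web, namely confocal quadrics, Bianchi's helicoidal systems and inverted Cartesian systems. The classification of single families is established in every dimension.
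\end{abstract}

\section{Introduction}

Confocal quadrics have been singled out among triply orthogonal systems in several ways. Lam\'e and Bonnet \cite{Bonnet} arrived at them by asking for three isothermal families. Darboux \cite{Darboux} determined the larger class of systems with isothermic coordinate surfaces. More recently, confocal coordinates have been characterised as the orthogonal coordinates in which the Cartesian coordinates factorise \cite{BSST}.

Our starting point is a theorem of Akopyan, Bobenko, Schief and Techter \cite[Theorem 2.1]{ABST}. It provides parameters $s_1,s_2,s_3$ of a confocal system in which the second fundamental forms of all coordinate surfaces satisfy
\begin{equation}\label{abst}
 \II_{12}\sim ds_1^2+ds_2^2,\qquad \II_{13}\sim ds_1^2-ds_3^2,\qquad \II_{23}\sim ds_2^2+ds_3^2,
\end{equation}
where $\sim$ denotes proportionality. As a consequence, the surfaces $s_1\pm s_2\pm s_3=\const$ form an octahedral web and meet along the asymptotic and characteristic lines of the quadrics \cite[Theorem 5.1]{ABST}. Whether other systems share these properties is not discussed there. The closest converse results known to us are due to Agafonov, who characterised confocal conics by planar 4-webs \cite{A19} and three-dimensional St\"ackel metrics by webs of geodesics \cite{A24}. In both cases, some of the foliations are prescribed to consist of lines, circles or geodesics. No such assumption is made below.

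It turns out that a small part of \eqref{abst} suffices to recover the quadrics. We retain only \emph{one} of the three families, and we require only that the conformal class of its second fundamental form be constant along the orthogonal trajectories. Families of this kind are introduced in Section 2 under the name of Henrici families. Our main result, Theorem \ref{main} in Section 3, states that they consist of confocal quadrics unless their members are coaxial surfaces of revolution or have constant curvature. Both exceptions occur, and the second is classical and due to Bianchi \cite{Bianchi,Eisenhart}. The proof shows that a certain invariant is an algebraic function along the trajectories, and then excludes its poles by a leading-order analysis in the spirit of Fuchs and Painlev\'e. This argument also applies in space forms and in Minkowski space.

In Section 4, we determine all non-degenerate triply orthogonal systems whose asymptotic and characteristic lines generate a web of surfaces. In particular, \eqref{abst} is seen to hold for confocal quadrics only. Section 5 contains the classification of Henrici families in all higher dimensions, where Bianchi's exception disappears.

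All objects are of class $C^\infty$ and all statements are local. Second fundamental forms are assumed to be non-degenerate throughout.

\section{Asymptotic lines on families of (hyper)surfaces}

Let a domain in $\R^{m+1}$, $m\ge2$, be foliated by hypersurfaces $t=\const$. We parametrise it so that $\dot\br=h\bN$, where $\bN$ is the unit normal, $h\neq0$ and the dot stands for $\partial_t$. The fundamental forms of the hypersurfaces then evolve according to
\begin{equation}\label{evol}
 \dot\I=-2h\,\II,\qquad \dot\II=\nabla^2h-h\,\III .
\end{equation}

\begin{definition}
The family is a \emph{Henrici family} if $\II$ is non-degenerate and $\dot\II=\mu\,\II$ for some function $\mu$.
\end{definition}

Integration of \eqref{evol} shows that a Henrici family satisfies
\begin{equation}\label{pencil}
 \II=\phi\,\Phi,\qquad \I=\I_0+\theta\,\Phi,\qquad \dot\theta=-2h\phi\ne0,
\end{equation}
where the quadratic forms $\I_0$ and $\Phi$ do not depend on $t$. Hence, the trajectories preserve the principal directions and the arc length of the asymptotic lines. This is the behaviour of Henrici's flexible hyperboloid \cite{HCV}, \cite[Theorem 3.4]{ABST}.

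Any foliation by spheres is a Henrici family. By \emph{confocal quadrics} we mean the quadrics $q_\lambda=0$, where, in suitable Cartesian coordinates,
\begin{equation}\label{confocal}
 q_\lambda=\sum_{i=0}^m\frac{x_i^2}{\lambda-\lambda_i}-1\qquad\text{or}\qquad
 q_\lambda=\sum_{i=1}^m\frac{x_i^2}{\lambda-\lambda_i}-2x_0-\lambda .
\end{equation}
The constants $\lambda_i$ need not be distinct. In both cases,
\begin{equation}\label{riccati}
 \partial_\lambda q=-\tfrac14|\operatorname{grad}q|^2 .
\end{equation}
The trajectories therefore obey the affine equation $\partial_\lambda\br=\frac14\operatorname{grad}q$. Since affine maps preserve the conformal class of $\II$, confocal quadrics form Henrici families.

\begin{remark}\label{rot}
Away from the axis, every hypersurface of revolution with non-degenerate $\II$ belongs to a Henrici family. Write its profile $(\varrho,z)$ as a solution of
\[
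 \varrho_u=H\cos\chi,\qquad z_u=H\sin\chi,\qquad H\chi_u=p(u)\varrho\sin\chi,\qquad H^2=p_0(u)+p(u)\varrho^2,
\]
which defines $p$ and $p_0$. Keep these two functions fixed, and let the initial values of $(\varrho,z,\chi)$ depend on $t$ so that the initial point moves normally to the profile. The tangential velocity $\tau=\dot\varrho\cos\chi+\dot z\sin\chi$ obeys $\tau_u=\tau\chi_u\cot\chi$ and hence vanishes. Moreover, $\II\sim p\,du^2+g_{S^{m-1}}$ for all $t$.
\end{remark}

Confocal quadrics will be recognised by means of the following lemma. Its first step is a version of the Maschke--Pick--Berwald characterisation of quadrics (see \cite{NS}). We denote by $E_i$ an orthonormal frame of principal directions and by $\kappa_i$ the principal curvatures.

\begin{lemma}\label{recognition}
A Henrici family consists of confocal quadrics if, for distinct indices $i,j,l$,
\begin{equation}\label{cubic}
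 E_i(h\kappa_j)=0,\qquad E_i(h^3\kappa_i)=0,\qquad (\nabla_{E_i}\II)(E_j,E_l)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S=-d\bN$ be the shape operator. Since $\nabla\II$ is totally symmetric, \eqref{cubic} states that
\begin{equation}\label{cubic2}
 h(\nabla_wS)v+(wh)Sv+(vh)Sw+\II(v,w)\nabla h=0
\end{equation}
for all tangent vectors $v,w$. Along a member of the family, define a symmetric endomorphism $B$ of $\R^{m+1}$ by $Bv=-hSv+(vh)\bN$ and $B\bN=\nabla h+\mu\bN$, so that $B\,d\br=d(h\bN)$. The tangential part of $(d_wB)v$ vanishes by \eqref{cubic2}. Its normal part is $(\nabla^2h-h\,\III-\mu\,\II)(v,w)$, which vanishes by \eqref{evol}. Thus, $dB=\omega\,\bN\bN^T$ for a one-form $\omega$. Exterior differentiation gives $\omega\wedge d\bN=0$, and so $\omega=0$ because $d\bN$ has rank $m\geq2$.

Consequently, $h\bN=B\br+\boldsymbol b$ with $B$ and $\boldsymbol b$ depending on $t$ only. Each member therefore lies on a quadric $q(\cdot,t)=0$ with $\dot\br=\operatorname{grad}q$. This quadric is neither a cone nor a cylinder, so that a multiple of $q(\cdot,t_0)$ is of the form \eqref{confocal}. The quadratic polynomial $\dot q+|\operatorname{grad}q|^2$ vanishes on an open piece of the quadric and is thus a multiple of $q$. Rescaling $q$ by a function of $t$ and changing the parameter, we obtain \eqref{riccati} with an initial value of the form \eqref{confocal}. Since \eqref{riccati} is an ordinary differential equation for the coefficients of $q$, the claim follows from uniqueness.
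\end{proof}

\section{Henrici families of surfaces}

Let $m=2$. By \eqref{pencil}, the set of umbilics is a union of trajectories. Away from it, there are curvature coordinates $u,v$ which are constant along the trajectories. After a rescaling of $\Phi$, the ambient metric becomes
\begin{equation}\label{metric}
 PX\,du^2+QY\,dv^2+W\,dt^2,\qquad Y=X-1,\qquad \dot P=\dot Q=0,\qquad \dot X\neq0,
\end{equation}
where $W=h^2$. The Gaussian curvature of the surfaces is $K=\dot X^2/(4WXY)$. If $P,Q=\pm1$ then $K$ depends on $t$ only, as \eqref{codazzi} below shows. These are Bianchi's families of surfaces of constant curvature \cite{Bianchi}, \cite[Chapter XIV]{Eisenhart}.

\begin{theorem}\label{main}
Let a Henrici family in $\R^3$ be given. Every point of a dense open set has a neighbourhood in which the family consists of
\begin{enumerate}
\item confocal quadrics, or
\item surfaces of revolution with a common axis, or
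\item surfaces of constant curvature, which are spheres or form a Bianchi family.
\end{enumerate}
Alternative {\rm(i)} holds near every non-umbilic point at which $K$ has non-zero derivatives in both principal directions.
\end{theorem}

The proof occupies the remainder of this section. For a diagonal metric $\sum g_i\,ds_i^2$ of constant curvature $c$, the quantities $\Gamma_{ij}=\frac12\partial_i\log|g_j|$ obey Lam\'e's equations
\begin{gather}
 \partial_j\Gamma_{li}=\Gamma_{lj}\Gamma_{ji}+\Gamma_{jl}\Gamma_{li}-\Gamma_{ji}\Gamma_{li},\label{lame1}\\
 A_{ij}+A_{ji}+\frac{\Gamma_{li}\Gamma_{lj}}{g_l}=-c,\qquad
 A_{ij}=\frac{\partial_i\Gamma_{ij}+\Gamma_{ij}^2-\Gamma_{ii}\Gamma_{ij}}{g_i},\label{lame2}
\end{gather}
where $i,j,l$ are distinct. We keep $c$ arbitrary since this costs nothing. For the metric \eqref{metric}, set
\[
 \alpha=-\frac{Q_u}{Q},\qquad \beta=\frac{P_v}{P},\qquad \sigma=\frac12\Big(\frac1X+\frac1Y\Big),
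\]
and let a prime denote the derivation $\dot X^{-1}\partial_t$. Two of the equations \eqref{lame1} are the Codazzi equations of the surfaces $t=\const$. They read
\begin{equation}\label{codazzi}
 \frac{K_u}{K}=\frac\alpha X,\qquad \frac{K_v}{K}=\frac\beta Y .
\end{equation}
Since $W=\dot X^2/(4KXY)$, the quantities $\xi=\Gamma_{13}$ and $\eta=\Gamma_{23}$ are given by
\begin{equation}\label{xieta}
 \xi=(X_u)'-\sigma X_u-\frac{\alpha}{2X},\qquad \eta=(X_v)'-\sigma X_v-\frac{\beta}{2Y},
\end{equation}
and the third equation \eqref{lame1} is
\begin{equation}\label{third}
 \xi_v=\eta_u=\frac12\Big(\frac{X_v}{X}+\beta\Big)\xi+\frac12\Big(\frac{X_u}{Y}-\alpha\Big)\eta-\xi\eta .
\end{equation}
In terms of $R=X_u-\alpha Y$ and $\tilde R=X_v+\beta X$, the Gauss equation of the surfaces is
\begin{equation}\label{gauss}
\begin{split}
 -2XY(K+c)={}&\frac1P\Big[R_u-R\Big(\sigma X_u+\frac{P_u}{2P}+\frac\alpha2\Big)\Big]\\
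 &+\frac1Q\Big[\tilde R_v-\tilde R\Big(\sigma X_v+\frac{Q_v}{2Q}-\frac\beta2\Big)\Big].
\end{split}
\end{equation}
All these equations are invariant under the symmetry
\begin{equation}\label{sym}
 (u,v,X,Y,P,Q,\alpha,\beta)\to(v,u,-Y,-X,-Q,-P,-\beta,-\alpha).
\end{equation}

We shall compare poles in these equations. To justify this for smooth solutions, we fix a point, taken as the origin, and replace each function by its Taylor series. The equations then hold in the field of fractions of $\R[[u,v,t]]$. An identity obtained in this way holds for the original functions at the chosen point, which is arbitrary. Let $\F$ be the field of fractions of $\R[[u,v]]$ and $\overline\F$ its algebraic closure. Since $\dot X\ne0$, the element $X$ is transcendental over $\F$, and the prime acts on $\F(X)$ as $d/dX$.

\begin{lemma}\label{algebraic}
If $\alpha\beta\neq0$ then $X_u$ and $X_v$ are algebraic over $\F(X)$.
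\end{lemma}

\begin{proof}
Put $\Omega=(\log|K|)_{uv}$. Differentiation of \eqref{codazzi} gives
\begin{equation}\label{omega}
 X_u=\frac{\beta_u}{\beta}Y-\frac{\Omega Y^2}{\beta},\qquad X_v=\frac{\alpha_v}{\alpha}X-\frac{\Omega X^2}{\alpha}.
\end{equation}
Hence, the derivation
\[
 D=\partial_u+\Lambda\partial_v,\qquad \Lambda=-\frac{\alpha Y^2}{\beta X^2},
\]
maps $\F(X)$ to itself. By \eqref{codazzi}, we also have $DK/K\in\F(X)$.

Let $z=X_v$ and $w=X_{vv}$, and write $O_n$ for any polynomial in $z$ of degree at most $n$ over $\F(X)$. Note that $f_v=f'z+O_0$ for $f\in\F(X)$. From $D\partial_v=\partial_vD-\Lambda_v\partial_v$ we obtain
\begin{equation}\label{Dz}
 Dz=-\Lambda'z^2+O_1,\qquad Dw=-\Lambda''z^3+O_2-(3\Lambda'z+O_0)w .
\end{equation}
Furthermore, $X_u=-\Lambda z+O_0$ and $X_{uu}=\Lambda^2w+2\Lambda\Lambda'z^2+O_1$. With $\Delta=\Lambda^2/P+1/Q\ne0$, equation \eqref{gauss} becomes
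\[
 w=Mz^2+O_1+LK,\qquad M=\sigma-\frac{\Delta'}{\Delta},\qquad L=-\frac{2XY}{\Delta}.
\]
Application of $D$ yields $Dw=-2M\Lambda'z^3+O_2+O_0K$. Comparison with \eqref{Dz} leads to
\[
 (3\Lambda'Lz+O_0)K=-(\Lambda''+M\Lambda')z^3+O_2 .
\]
Here, $\Lambda'L\neq0$. The coefficient of $z^3$ is also non-zero, because $\Lambda''/\Lambda'+M$ has the residue $-3+\frac12+4=\frac32$ at $X=0$.

If $z$ were transcendental over $\F(X)$ then $K$ would be a rational function of $z$ with a pole of order exactly two at $z=\infty$. By \eqref{Dz}, the expansion of $DK/K$ at $z=\infty$ would begin with $-2\Lambda'z$. This contradicts $DK/K\in\F(X)$. Thus, $z$ is algebraic and so is $X_u$.
\end{proof}

Whenever $X_u$ and $X_v$ are algebraic over $\F(X)$, the field $\mathcal K=\F(X,X_u,X_v)$ is stable under $\partial_u$, $\partial_v$ and the prime. It contains $\xi,\eta$ and $K$ by \eqref{xieta} and \eqref{gauss}. An \emph{expansion} at $X_0\in\overline\F$ or at $\infty$ is an embedding of $\mathcal K$, over $\F(X)$, into the field of Puiseux series over $\overline\F$ in $X-X_0$ or $1/X$ respectively. Derivations extend uniquely to algebraic extensions, so expansions may be differentiated term by term using the chain rule. The symbol $\simeq$ will indicate the leading term.

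\begin{lemma}\label{zero}
Let $X_u$ and $X_v$ be algebraic over $\F(X)$. There is no expansion at $X=0$ with $X_u\simeq pX^{-\nu}$ and $X_v=O(X^{1-\nu})$, where $\nu>0$ and $p\neq0$.
\end{lemma}

\begin{proof}
If $K$ had order $e\neq0$ then $K_u/K\simeq epX^{-\nu-1}$, contrary to \eqref{codazzi}. Hence, the left-hand side of \eqref{gauss} is $O(X)$. The second bracket on the right is $O(X^{1-2\nu})$, while the first has the leading term $-(\nu+\frac12)p^2X^{-2\nu-1}$. This is impossible.
\end{proof}

\begin{lemma}\label{linear}
Suppose that, on an open set, $\alpha\neq0$ and either $\beta\ne0$, or $\beta\equiv0$ and $\alpha_v\neq0$. Then there exist functions $a(u,v)$ and $b(u,v)$ such that
\begin{equation}\label{lin}
 X_u=bY,\qquad X_v=aX .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta\neq0$. By \eqref{omega}, it suffices to show that $\Omega=0$. Lemma \ref{algebraic} allows us to consider the expansions of $\Omega\in\mathcal K$. By \eqref{omega} and Lemma \ref{zero}, none of them has a pole at $X=0$. By the symmetry \eqref{sym}, none has a pole at $X=1$.

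Suppose that $\Omega$ has a pole of order $\nu>0$ at $X_0\neq0,1$, and set $\zeta=X-X_0$. Then $X_u\simeq p\zeta^{-\nu}$ and $X_v\simeq q\zeta^{-\nu}$ with $pq\ne0$, so that $\xi\simeq-\nu p\zeta^{-\nu-1}$ and $\eta\simeq-\nu q\zeta^{-\nu-1}$. Therefore,
\[
 \xi_v+\xi\eta\simeq\nu(2\nu+1)pq\,\zeta^{-2\nu-2}.
\]
The other terms of \eqref{third} are $O(\zeta^{-2\nu-1})$, which is a contradiction.

Suppose that an expansion of $\Omega$ at $\infty$ does not vanish there. Then $X_u\simeq pX^{\nu+1}$ and $X_v\simeq qX^{\nu+1}$ with $\nu\geq1$ and $pq\neq0$, so that $\xi\simeq\nu pX^\nu$ and $\eta\simeq\nu qX^\nu$. The coefficient of $X^{2\nu}$ in \eqref{third} gives $\nu^2=\nu-\nu^2$, which is again a contradiction.

Thus, the non-leading coefficients of the minimal polynomial of $\Omega$ over $\F(X)$ have no finite poles and vanish at $\infty$. They are therefore zero, and $\Omega=0$.

Now let $\beta\equiv0$. Then \eqref{codazzi} gives $X_v=aX$ with $a=\alpha_v/\alpha\neq0$, and hence $\eta=-a/(2Y)$. With $b=a_u/a$, equation \eqref{third} for $\eta_u$ reduces to
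\[
 X(X_u)'-\frac{X+1}{Y}X_u=-b .
\]
Its general solution is $X_u=bY+\gamma(u,v)Y^2/X$, and Lemma \ref{zero} forces $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the interior of the set of umbilics, the surfaces are spheres. Away from the umbilics, we may assume, on passing to a dense open set, that each of $\alpha,\beta,\alpha_v,\beta_u$ locally vanishes either identically or nowhere. If $\alpha=\beta=0$ then a reparametrisation of $u$ and $v$ makes $P,Q=\pm1$, which gives a Bianchi family. Otherwise, \eqref{sym} allows us to assume that $\alpha\ne0$.

If $\beta=\alpha_v=0$ then $K_v=X_v=0$ by \eqref{codazzi}, and $Q$ is a product of functions of $u$ and $v$. After a reparametrisation of $v$, the metric \eqref{metric} is independent of $v$. The Killing field $\partial_v$ is orthogonal to a family of surfaces, so it generates rotations or translations. Translations would make $\II$ degenerate, and hence (ii) holds.

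In all remaining cases, Lemma \ref{linear} applies. Insertion of \eqref{lin} into \eqref{gauss} yields
\begin{equation}\label{Krat}
 K+c=\frac{b(b-\alpha)Y}{4PX^2}+\frac{C_0}{X}+\frac{a(a+\beta)X}{4QY^2}+\frac{C_1}{Y}
\end{equation}
with $C_0,C_1\in\F$. Here, $C_0=0$ if $b=\alpha$ in $\F$, and $C_1=0$ if $a=-\beta$. Let $-e_0$ and $-e_1$ be the orders of $K$ at $X=0$ and $X=1$. The residues in \eqref{codazzi} give
\[
 \alpha=e_0b,\qquad \beta=-e_1a .
\]
In particular, $b\ne0$. If $b=\alpha$ then $e_0=1$, although \eqref{Krat} has no pole at $X=0$. Thus, $b\neq\alpha$, so that $e_0=2$ and $\alpha=2b$. If $\beta=0$ and $a=\alpha_v/\alpha\ne0$ then \eqref{Krat} gives $e_1=2$, which contradicts $\beta=-e_1a$. Hence, $\beta\neq0$, and $\beta=-2a$ by symmetry.

The compatibility condition of \eqref{lin} is $b_v=a_u=ab$. It implies that
\[
 b\,du+a\,dv=-d\log|u_1-u_2|
\]
for some functions $u_1(u)$ and $u_2(v)$, whose derivatives do not vanish since $ab\neq0$. By \eqref{lin}, the function $u_3=u_1-(u_1-u_2)X$ depends on $t$ only. In the coordinates $u_1,u_2,u_3$, the definitions of $\alpha,\beta$ and the equations \eqref{codazzi} integrate to
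\[
 P=\frac{(u_1-u_2)^2}{4f_1(u_1)},\qquad Q=-\frac{(u_1-u_2)^2}{4f_2(u_2)},\qquad K=\frac{f(u_3)}{(u_1-u_3)^2(u_2-u_3)^2}.
\]
According to \eqref{Krat}, $f$ is a polynomial of degree at most four with quartic coefficient $-c$. Comparison of the double poles shows that $f_1=f_2=f$. The metric is therefore
\begin{equation}\label{LC}
 \sum_{i=1}^3\frac{(u_i-u_j)(u_i-u_l)}{4f(u_i)}\,du_i^2,\qquad \{i,j,l\}=\{1,2,3\}.
\end{equation}
In Euclidean space, this gives $h\kappa_i=\partial_i\log|h|=\frac12(u_i-u_3)^{-1}$ for $i=1,2$. Hence, \eqref{cubic} holds and Lemma \ref{recognition} yields (i). This argument applies near every non-umbilic point with $\alpha\beta\ne0$, which by \eqref{codazzi} is the last assertion.
\end{proof}

\begin{remark}
The derivation of \eqref{LC} uses neither the value of $c$ nor the signs of the coefficients of \eqref{metric}. Thus, any metric \eqref{metric} of constant curvature and arbitrary signature has, locally on a dense open set, the confocal form \eqref{LC}, or a Killing field along the $u$- or $v$-lines, or $K=K(t)$. This covers the sphere, hyperbolic space and the Minkowski setting of \cite[Section 6]{ABST}.
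\end{remark}

\section{Triply orthogonal systems and octahedral webs}

A triply orthogonal system in $\R^3$ with metric $\sum g_i\,ds_i^2$ is called \emph{non-degenerate} if $\Gamma_{ij}\neq0$ for all $i\ne j$, that is, if no coordinate surface has a vanishing principal curvature. For a cyclic permutation $(i,j,l)$ of $(1,2,3)$, the surfaces $s_l=\const$ have the second fundamental form and the Gaussian curvature
\[
 \II_{ij}\sim\rho_l\,ds_i^2+ds_j^2,\qquad \rho_l=\frac{\partial_lg_i}{\partial_lg_j},\qquad K_l=\frac{\Gamma_{li}\Gamma_{lj}}{g_l}.
\]
They form a Henrici family if and only if $\partial_l\rho_l=0$. The curves $|\rho_l|\,ds_i^2=ds_j^2$ on these surfaces are the asymptotic lines if $\rho_l<0$. If $\rho_l>0$, they are the characteristic lines, that is, the conjugate net bisected by the coordinate lines. Every non-degenerate system thus carries six congruences of asymptotic or characteristic lines.

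By a \emph{helicoidal system} we mean a system whose metric is given by
\begin{equation}\label{helicoidal}
 g_i=\epsilon_i(F+a_i),\qquad F=F(\vartheta),\quad \vartheta=\sum_i\nu_is_i,\qquad
 \Big(\frac{dF}{d\vartheta}\Big)^2=4g_1g_2g_3,\qquad \sum_i\epsilon_i\nu_i^2=0
\end{equation}
with constants $\epsilon_i=\pm1$, $a_i$ and $\nu_i\ne0$. Flatness will be verified below. The coordinate surfaces have the constant curvatures $K_l=\epsilon_i\epsilon_j\nu_l^2$. Each of them is invariant under a one-parameter group of motions, since translations of the $s_i$ which fix $\vartheta$ are isometries. These systems go back to Bianchi \cite{Bianchi}, and metrics of this type also occur in the theory of Guichard nets \cite{ST}.

\begin{theorem}\label{web}
For a non-degenerate triply orthogonal system in $\R^3$, the following local properties are equivalent.
\begin{enumerate}
\item The three families of coordinate surfaces are Henrici families.
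\item The parameters may be chosen so that $\II_{ij}\sim ds_i^2\pm ds_j^2$ for all $i\neq j$.
\item The six congruences are the pairwise intersections of the four foliations of an octahedral web.
\item The six congruences are the pairwise intersections of some four foliations by surfaces.
\item The system consists of confocal quadrics, or is helicoidal, or is the image of a Cartesian system under an inversion.
\end{enumerate}
\end{theorem}

\begin{proof}
(v)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). A confocal system has the metric \eqref{LC} with a cubic or quadratic $f$, and the choice $ds_i=du_i/\sqrt{|f(u_i)|}$ of \cite{ABST} gives $|\rho_l|=1$. For the other two kinds of systems, $|\rho_l|=1$ is immediate. As in \cite{ABST}, the surfaces $s_1\pm s_2\pm s_3=\const$ then form the required octahedral web. The last implication is trivial.

(iv)$\Rightarrow$(i). Each of the four tangent planes contains three of the six directions. It is therefore not a coordinate plane, and it contains one direction from each coordinate plane. If one of the four planes is $\sum w_i\,ds_i=0$, it follows that $w_i\neq0$, that $|\rho_l|=w_i^2/w_j^2$, and that the four planes are $\sum\epsilon_iw_i\,ds_i=0$ with $\epsilon_i=\pm1$. The Frobenius condition reads
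\[
 \sum_{\text{cyclic}}\epsilon_i\epsilon_j\,(w_j\partial_lw_i-w_i\partial_lw_j)=0 .
\]
It holds for all choices of signs, so each bracket vanishes and $\partial_l\rho_l=0$.

(i)$\Rightarrow$(v). We work on a coordinate box and apply Section 3 to each family. The rotational case of the proof of Theorem \ref{main} has $\Gamma_{21}=0$ and is excluded. Hence, locally on a dense open set, either the metric is \eqref{LC} or $K_l=K_l(s_l)$ for all $l$. Consider
\[
 \Pi=\rho_1\rho_2\rho_3=\frac{\Gamma_{12}\Gamma_{23}\Gamma_{31}}{\Gamma_{13}\Gamma_{21}\Gamma_{32}} .
\]
In the first case, $\Pi=-1$. We claim that $\Pi=1$ in the second case.

This is clear at a point which is umbilic on all three surfaces. Near any other point, we may use \eqref{metric} with $\alpha=\beta=0$. In terms of $\psi=\log|Y/X|$, we have
\[
 2PK_1=\psi_u\xi,\qquad 2QK_2=\psi_v\eta,\qquad \Pi=\frac{\psi_u\eta}{\psi_v\xi}.
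\]
Elimination of $\psi_{uv}$ from $(\psi_u\xi)_v=(\psi_v\eta)_u=0$ gives $(\Pi-1)\xi_v=0$. On an open set where $\Pi\neq1$, equation \eqref{third} therefore reduces to $M_1+M_2=1$, where $M_1=1-\Gamma_{12}/\xi$ and $M_2=1-\Gamma_{21}/\eta$. Since $\Gamma_{12}/\xi=\Gamma_{12}^2/(g_1K_1)$ and $\dot K_1=0$, equation \eqref{lame1} yields $\dot M_1=-M_1\dot X/Y$. Likewise, $\dot M_2=-M_2\dot X/X$. Thus, $C_1/Y+C_2/X=1$ with $C_1,C_2$ independent of $t$. This contradicts $\dot X\neq0$ and proves the claim. By continuity, $\Pi$ is equal to $-1$ or to $1$ on the whole box.

Let $\Pi=-1$. The metric \eqref{LC} satisfies
\[
 \Gamma_{21}(\Gamma_{31}-\Gamma_{32})=\Gamma_{23}\Gamma_{31},\qquad \partial_i\log|K_3|=-4\Gamma_{i3}\quad(i=1,2).
\]
These identities hold on a dense set and hence everywhere. By non-degeneracy, the last assertion of Theorem \ref{main} applies to the third family at every point. As a family without umbilics determines the other two, the system is confocal.

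Let $\Pi=1$, so that $K_l=K_l(s_l)$ everywhere. Since $\rho_1\rho_2\rho_3=1$ and $\partial_l\rho_l=0$, we have $\rho_l=\varphi_i(s_i)/\varphi_j(s_j)$ for some functions $\varphi_i$. A reparametrisation makes $\varphi_i=\epsilon_i=\pm1$. The functions $G_i=\epsilon_ig_i$ then satisfy $\partial_l(G_i-G_j)=0$, whence $G_i=F+a_i(s_i)$ for some function $F$. Writing $F_i=\partial_iF$, we find that the equations \eqref{lame1} and the curvatures become
\begin{equation}\label{egorov}
 2F_{ij}=F_iF_j\Big(\frac1{G_1}+\frac1{G_2}+\frac1{G_3}\Big)\quad(i\ne j),\qquad K_l=\frac{\epsilon_lF_l^2}{4G_1G_2G_3}.
\end{equation}
It follows that $\partial_i\log|K_l|=-\partial_ia_i/G_i$ for $i\neq l$, so the $a_i$ are constant.

Define $\vartheta$ by $dF=2\sqrt{g_1g_2g_3}\,d\vartheta$. Then $(\partial_l\vartheta)^2=|K_l|$, so that $\vartheta=y_1(s_1)+y_2(s_2)+y_3(s_3)$, and the $y_i$ may be used as coordinates. Differentiation of $\Gamma_{ij}^2G_j/g_i=K_iG_l$ with respect to $s_i$ gives $A_{ij}=K_i+G_l\,\partial_iK_i/F_i$. Hence, the equations \eqref{lame2} take the form
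\begin{equation}\label{sum}
 \frac{\partial\Sigma}{\partial y_i}+\frac{\partial\Sigma}{\partial y_j}=-2\Sigma Z_l,\qquad
 \Sigma=K_1+K_2+K_3,\qquad Z_l(\vartheta)=\frac{\sqrt{g_1g_2g_3}}{G_l}.
\end{equation}
If $\Sigma\equiv0$ then the $K_l$ are constant and we obtain \eqref{helicoidal}. Conversely, the metrics \eqref{helicoidal} satisfy \eqref{egorov} and \eqref{sum} and are therefore flat. If $\Sigma\neq0$ on an open set then $\partial_{y_i}\log|\Sigma|=Z_i-Z_j-Z_l$ there. Cross-differentiation shows that
\[
 (Z_i-Z_j)^2=\pm\frac{(a_i-a_j)^2(F+a_l)}{(F+a_i)(F+a_j)}
\]
is independent of $F$, so that $a_1=a_2=a_3$. The coordinates are then conformal. By Liouville's theorem and non-degeneracy, the system is an inverted Cartesian system.
\end{proof}

The three kinds of systems in (v) contain one, two and no families of negative curvature respectively. The signs in \eqref{abst} therefore select the first kind.

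\begin{corollary}
A non-degenerate triply orthogonal system in $\R^3$ locally admits parameters with the property \eqref{abst} if and only if it consists of confocal central quadrics or confocal paraboloids.
\end{corollary}

\section{Henrici families of hypersurfaces}

We conclude with the case $m\geq3$. We use the classical fact that the principal spaces of a non-zero principal curvature of constant multiplicity at least two are tangent to a foliation by pieces of round spheres \cite[Chapter 2]{CR}. By \eqref{pencil}, this foliation is independent of $t$. It will be combined with the following observation.

\begin{lemma}\label{round}
Let $\hat g$ be a definite metric and $a$ a function on a connected manifold of dimension at least two. If $(\tau+a)\hat g$ is a metric of constant curvature for every $\tau$ in an interval then $a$ is constant.
\end{lemma}

\begin{proof}
At a point where $da\ne0$, take a plane containing the gradient of $a$. Its sectional curvature is a rational function of $\tau$ whose only pole is $\tau=-a$, with leading term $\frac12\hat g(da,da)(\tau+a)^{-3}$. This rational function does not depend on the point. Hence, $a$ is constant on the open set $da\neq0$, which must therefore be empty.
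\end{proof}

\begin{theorem}\label{higher}
Let a Henrici family in $\R^{m+1}$, $m\geq3$, be given. Near any point at which the multiplicities of the principal curvatures are locally constant, the family consists of spheres, of hypersurfaces of revolution with a common axis, or of confocal quadrics. The last alternative holds whenever all multiplicities are at most $m-2$.
\end{theorem}

\begin{proof}
By \eqref{pencil}, there is a $t$-independent frame $e_1,\dots,e_m$ with
\[
 \Phi(e_i,e_j)=\epsilon_i\delta_{ij},\qquad \I(e_i,e_j)=\epsilon_iX_i\delta_{ij},\qquad X_i=\theta+a_i,\qquad \kappa_i=\frac{\phi}{X_i},
\]
where $\epsilon_i=\pm1$ and $\dot a_i=0$. Any two of the $a_i$ coincide identically or nowhere. Let $E_i=e_i/|e_i|$. For distinct $i,j,l$, the totally symmetric quantity
\[
 T_{ijl}=(\nabla_{E_i}\II)(E_j,E_l)=(\kappa_j-\kappa_l)\langle\nabla_{E_i}E_j,E_l\rangle
\]
vanishes if two of the three curvatures agree. On the other hand, the Ricci identity for $\nabla^2h=h\,\III+\mu\,\II$ and the Gauss equation give $h(\kappa_j-\kappa_i)T_{ijl}=0$. Thus, $T_{ijl}=0$ in all cases.

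For $i\neq j$, let $c_{ij}$ be the $e_j$-component of $[e_j,e_i]$, which is independent of $t$. In this section, we put
\[
 \Gamma_{ij}=\langle\nabla_{E_j}e_i,E_j\rangle=\frac{e_iX_j}{2X_j}+c_{ij}.
\]
The Codazzi equations $e_i\kappa_j=(\kappa_i-\kappa_j)\Gamma_{ij}$ become
\begin{equation}\label{Hcod}
 e_i\log\phi^2=\frac{e_iX_j}{X_j}+\frac{e_iX_j+2c_{ij}(a_j-a_i)}{X_i},\qquad j\ne i.
\end{equation}
If $\kappa_i$ is simple then $\nabla_{E_j}E_i$ is parallel to $E_j$ for all $j\neq i$, since $T_{jil}=0$. The Gauss equation then reads
\begin{equation}\label{Hgauss}
\begin{gathered}
 -\frac{\phi^2}{X_iX_j}=A_{ij}+A_{ji}+\sum_{l\ne i,j}\frac{\epsilon_l\Gamma_{li}\Gamma_{lj}}{X_l},\\
 A_{ij}=\frac{\epsilon_i}{X_i}\Big(e_i\Gamma_{ij}+\Gamma_{ij}^2-\Gamma_{ij}\frac{e_iX_i}{2X_i}\Big).
\end{gathered}
\end{equation}

\emph{Suppose that all multiplicities are at most $m-2$.} For each $i$, there exist $j,l\neq i$ with $a_j\ne a_l$. Subtraction of the corresponding equations \eqref{Hcod} gives
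\[
 (a_l-a_j)\,e_i\theta=X_j\,e_ia_l-X_l\,e_ia_j+C\,\frac{X_jX_l}{X_i},\qquad \dot C=0 .
\]
Hence, $e_i\theta=p_i\theta+q_i+\gamma_i/X_i$ with $t$-independent coefficients. If $\kappa_i$ is multiple then we may take $a_j=a_i$, so that $\gamma_i=0$. If $\kappa_i$ is simple then \eqref{Hgauss} shows that $\phi^2$ is a rational function of $\theta$. As $\theta$ ranges over an interval, \eqref{Hcod} and \eqref{Hgauss} are identities between rational functions. Where $\gamma_i\neq0$, we have
\[
 A_{ij}\simeq-\frac{3\epsilon_i\gamma_i^2}{4X_i^4X_j}\qquad\text{at } X_i=0,
\]
while the other terms on the right of \eqref{Hgauss} have at most double poles there. Thus, $\phi^2$ has a triple pole and $e_i\log\phi^2\simeq-3\gamma_i/X_i^2$. But \eqref{Hcod} gives the leading term $\gamma_i/X_i^2$. Hence, $\gamma_i=0$ for all $i$.

The differences $\theta(\cdot,t)-\theta(\cdot,t_0)$ now solve the same homogeneous system $e_iy=p_iy$, so they are constant multiples of one nowhere vanishing function. After adjusting $\I_0$, $\Phi$, the frame and the parameter, we may assume that $\theta=t$ and $\phi=-1/(2h)$.

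We claim that $e_ia_j=0$ for $j\neq i$. If $a_j=a_i$, this follows from Lemma \ref{round}. If $a_j\neq a_i$, choose $l\neq i$ with $a_l\ne a_j$ and compare the residues at $X_j=0$ of the equations \eqref{Hcod} for $j$ and $l$. Since $h\kappa_j=-1/(2X_j)$, the claim is the first of the conditions \eqref{cubic}. It also gives
\[
 \Gamma_{ij}=c_{ij},\qquad e_i\log\phi^2=\frac{C_i}{X_i},\qquad C_i=2c_{ij}(a_j-a_i)\quad\text{for every } j\neq i .
\]
The remaining condition $E_i(h^3\kappa_i)=0$ is equivalent to $C_i=-e_ia_i$. Both sides vanish if $\kappa_i$ is multiple.

If $\kappa_i$ is simple, let $\nu$ be the order of the rational function $\phi^2$ at $X_i=0$. By continuity, it suffices to work on the dense open set where $\nu$ is locally constant. There, $C_i=\nu\,e_ia_i$, so we may assume that $e_ia_i\neq0$. If $\nu=0$ then $c_{ij}\equiv0$ and $A_{ij}=0$. The right-hand side of \eqref{Hgauss} is then regular at $X_i=0$ while the left-hand side is not, which is impossible. Thus, $\nu\neq0$ and $c_{ij}\ne0$. The right-hand side of \eqref{Hgauss} now has a double pole, so that $\nu=-1$ as required. By Lemma \ref{recognition}, the family is confocal.

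\emph{Suppose that $a_1\ne a_2=\dots=a_m$.} Normalise $\Phi$ so that $X_1=X$ and $X_2=X-1$. For $i\geq2$, compare the equations \eqref{Hcod} for $j=1$ and for some $j\neq1,i$. This gives $e_iX=2c_{i1}X$. On each sphere tangent to $e_2,\dots,e_m$, we therefore have $X=\tau(t)A$ with $\dot A=0$, and the induced metric is $(\tau-1/A)A\Phi$. By Lemma \ref{round}, $A$ is constant on the sphere. Hence, $c_{i1}=0$, and $X$, $\phi$ and $h$ are constant on the spheres.

Since $c_{i1}=0$, there is a coordinate $u$ which labels the spheres and satisfies $e_1=\partial_u$. By the Codazzi equations, $\Gamma_{12}=\dots=\Gamma_{1m}$ depends on $u$ and $t$ only. Thus, both $\partial_u$ and $\partial_t$ change the metric of the spheres by a factor which is constant on each sphere. The ambient metric is consequently a warped product
\[
 \epsilon_1X\,du^2+h^2dt^2+\varrho(u,t)^2\hat g,\qquad \dot\varrho\neq0 .
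\]
Flatness means that the base is flat, that $\varrho$ is affine on it and that $\hat g$ has constant curvature $|d\varrho|^2$. After scaling $\varrho$, the metric is $dz^2+d\varrho^2+\varrho^2g_{S^{m-1}}$, with $t$ a function of $z$ and $\varrho$. The members of the family are therefore hypersurfaces of revolution about the $z$-axis.

Finally, if all principal curvatures coincide then the members are spheres.
\end{proof}

\begin{remark}
By Remark \ref{rot} and the examples of spheres and Bianchi families, none of the alternatives in Theorems \ref{main} and \ref{higher} can be omitted. Two related problems are not treated here. One is to classify the deformations of surfaces which preserve the asymptotic lines and their arc length but have a tangential velocity, so that \eqref{third} is unavailable. The other is to classify the triply orthogonal systems whose surfaces are isothermal-conjugate individually rather than simultaneously.
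\end{remark}

\end{document}
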